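\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[hmargin=1in,height=8.6in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Matrix approximation of the non-commutative fBm]{An Elementary Proof of the Random Matrix Approximation for the Non-Commutative Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Pardo, P\'erez and P\'erez-Abreu that the empirical spectral process of a matrix fractional Brownian motion converges to the law of the non-commutative fractional Brownian motion. The tools are Gaussian integration by parts and the binary expansion of time. No stochastic calculus, tightness criterion or theorem of random matrix theory is assumed. The convergence holds almost surely, for every Hurst parameter, and for all mixed moments uniformly on compact sets of times.
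\end{abstract}

\maketitle

\section{Introduction and main result}

The free analogue of fractional Brownian motion is due to Nourdin and Taqqu \cite{NT}. For $H\in(0,1)$, put
\[
R(s,t)=\tfrac12\left(s^{2H}+t^{2H}-|t-s|^{2H}\right).
\]
The non-commutative fractional Brownian motion (ncfBm) is the centered semicircular family $(S_t)_{t\geq0}$ with covariance $R$ and $S_0=0$. That is, the $S_t$ are self-adjoint elements of a non-commutative probability space $(\mathcal A,\varphi)$ whose joint law is given by
\begin{equation}\label{law}
\varphi(S_{t_1}\cdots S_{t_k})=\sum_{\pi\in NC_2(k)}\ \prod_{\{i,j\}\in\pi}R(t_i,t_j),
\end{equation}
where $NC_2(k)$ is the set of non-crossing pairings of $\{1,\dots,k\}$; see \cite[Lecture 8]{NS}. Every real linear combination of the $S_t$ then has a centered semicircle law. In particular, the law $\mu_t$ of $S_t$ is the semicircle law on $[-2t^H,2t^H]$, with $\mu_0=\delta_0$.

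The corresponding matrix model was studied in \cite{NP}. Let $b_{ij}$, $1\leq i\leq j$, be independent fractional Brownian motions, that is, continuous centered Gaussian processes with covariance $R$. Let $B^{(n)}(t)$ be the symmetric $n\times n$ matrix with entries $b_{ij}(t)/\sqrt n$ above the diagonal and $\sqrt2\,b_{ii}(t)/\sqrt n$ on it. Its eigenvalues $\lambda_i^{(n)}(t)$ define the measure
\[
\mu_t^{(n)}=\frac1n\sum_{i=1}^n\delta_{\lambda_i^{(n)}(t)}.
\]
We write $\tr=\frac1n\operatorname{Tr}$, and we fix a metric $d$ for weak convergence on the space $\Pr(\R)$ of probability measures. The space $C(\R_+,\Pr(\R))$ carries the topology of locally uniform convergence.

Pardo, P\'erez and P\'erez-Abreu \cite[Theorem 1]{PPP} showed that, for $H>1/2$, the processes $(\mu^{(n)}_t)_{t\geq0}$ converge weakly in this space to the law of the ncfBm. Our aim is to prove their theorem by elementary means, in the following stronger form. The family $(\mu_t)_{t\geq0}$ records only one time at once, so the identification of the joint law is stated separately, as part (i).

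\begin{theorem}\label{main}
Let $H\in(0,1)$. Almost surely, for all $T>0$ and $k\geq1$,
\begin{itemize}
\item[(i)] $\tr\big(B^{(n)}(t_1)\cdots B^{(n)}(t_k)\big)\to\varphi(S_{t_1}\cdots S_{t_k})$ uniformly on $[0,T]^k$, and
\item[(ii)] $\sup_{0\leq t\leq T}d(\mu_t^{(n)},\mu_t)\to0$,
\end{itemize}
as $n\to\infty$. In particular, $(\mu_t^{(n)})_{t\geq0}$ converges weakly in $C(\R_+,\Pr(\R))$ to $(\mu_t)_{t\geq0}$.
\end{theorem}

The proof in \cite{PPP} follows the scheme used by Rogers and Shi \cite{RS} in the Brownian case. It requires a Skorohod equation for $\mu_t^{(n)}$, estimates on eigenvalue gaps, tightness, uniqueness for a Burgers equation, and Voiculescu's theorem \cite{V}. Jaramillo, Pardo and P\'erez \cite{JPP} extended the stochastic calculus approach to a class of Gaussian processes which covers all $H\in(0,1)$. The simplest earlier proof of (ii) that we know is that of Song, Yao and Yuan \cite{SYY}, who take $H>1/2$ and also allow non-Gaussian entries. They obtain almost sure relative compactness from Fernique's bound on H\"older norms, the Hoffman--Wielandt inequality and a compactness criterion in $C([0,T],\Pr(\R))$. They then quote Wigner's theorem to identify the limit. On that route the joint law still calls for Voiculescu's theorem, or for the genus expansion, which Deya \cite{D} uses in the Hermitian case.

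Here all of these ingredients are dispensed with. The point is that both sides of (i) are multilinear in the increments of the process. A fixed-time estimate whose constant does not depend on the correlations between the matrices can therefore be summed over dyadic increments. This gives uniform convergence directly, with no separate proof of equicontinuity. The fixed-time estimate comes from one induction, which takes the place of both Wigner's and Voiculescu's theorems.

Neither device is new in itself. The induction uses the standard Schwinger--Dyson equations; see \cite[Section 5.4]{AGZ}, \cite[Proposition 2.15]{PS} for real symmetric matrices, and \cite{Je} for a similar induction in the Hermitian case. The dyadic sum is the one in the proof of Kolmogorov's continuity theorem \cite[Theorem I.2.1]{RY}. Uniform laws of large numbers for traces of powers were proved for the Hermitian Brownian motion by P\'erez-Abreu and Tudor \cite{PT}, by semimartingale methods. What we add is the observation that the two devices together give the whole of Theorem \ref{main}.

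Section 2 contains the fixed-time estimate, Section 3 makes it uniform in time, and Section 4 deduces the theorem. We use two textbook facts. The first is Gaussian integration by parts, in the form of Wick's recursion (see \cite[Theorem 1.28]{Ja}): for a centered Gaussian vector $(g_0,\dots,g_m)$, possibly degenerate,
\begin{equation}\label{wick}
\E[g_0g_1\cdots g_m]=\sum_{j=1}^m\E[g_0g_j]\,\E\Big[\prod_{i\neq0,j}g_i\Big].
\end{equation}
The second is the method of moments \cite[Theorems 30.1 and 30.2]{B}: if all moments of $\nu_j\in\Pr(\R)$ converge to those of a compactly supported $\nu\in\Pr(\R)$, then $\nu_j\to\nu$ weakly.

\section{Traces of products of increments of a matrix fractional Brownian motion}

In this section we compare the normalized increments of $B^{(n)}$ with those of $S$. For an interval $I=(s,t]$ with $0\leq s<t$, set
\[
X_I=\frac{B^{(n)}(t)-B^{(n)}(s)}{|I|^H},\qquad Y_I=\frac{S_t-S_s}{|I|^H}.
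\]
The increment of $b_{11}$ over $I$ has variance $|I|^{2H}$. Let $\rho(I,J)\in[-1,1]$ be the correlation of its increments over $I$ and $J$. If $e_{ij}$ denote the matrix units, the definition of $B^{(n)}$ gives
\begin{equation}\label{cov}
\E\big[(X_I)_{ij}\,X_J\big]=\frac{\rho(I,J)}{n}\,(e_{ji}+e_{ij}).
\end{equation}

A \emph{word} of length $k$ is a sequence $w=I_1\cdots I_k$ of intervals. We write $\bar w$ for the reversed word and put
\[
X_w=X_{I_1}\cdots X_{I_k},\qquad \tau(w)=\tr X_w,\qquad m(w)=\varphi(Y_{I_1}\cdots Y_{I_k}).
\]
Thus $X_{\bar w}$ is the transpose of $X_w$. For the empty word, $X_\emptyset$ is the identity and $\tau(\emptyset)=m(\emptyset)=1$. \emph{The constants implied by $O(\cdot)$ in this section depend only on the total length of the words involved, and not on the intervals or on $n$.}

By multilinearity, \eqref{law} holds for the $Y_I$ with $\rho$ in place of $R$. Sorting the non-crossing pairings by the partner of the first letter, we get
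\begin{equation}\label{free}
m(Iw)=\sum_{w=uJv}\rho(I,J)\,m(u)m(v).
\end{equation}
The sum has one term for each position in $w$: the letter there is $J$, and $u,v$ are the possibly empty words before and after it. Define numbers $m_n(w)$ by $m_n(\emptyset)=1$ and the perturbed recursion
\begin{equation}\label{rec}
m_n(Iw)=\sum_{w=uJv}\rho(I,J)\Big(m_n(u)m_n(v)+\frac1n\,m_n(\bar uv)\Big).
\end{equation}
Since $|\rho|\leq1$, induction on the length in \eqref{free} and \eqref{rec} gives
\begin{equation}\label{close}
m(w)=O(1),\qquad m_n(w)=m(w)+O(n^{-1}).
\end{equation}

\begin{lemma}\label{factor}
For all words $w_1,\dots,w_r$,
\[
\E\big[\tau(w_1)\cdots\tau(w_r)\big]=m_n(w_1)\cdots m_n(w_r)+O(n^{-2}).
\]
\end{lemma}

\begin{proof}
We use induction on the total length $\ell$, the case $\ell=0$ being trivial. For $\ell\geq1$ we may assume that $w_1=Iw$, so that
\[
\tau(w_1)=\frac1n\sum_{i,j}(X_I)_{ij}(X_w)_{ji}.
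\]
Apply \eqref{wick} with $g_0=(X_I)_{ij}$. This produces one term for each of the other $\ell-1$ letters $J$, in which $g_0$ is removed and that occurrence of $X_J$ is replaced by the matrix \eqref{cov}.

If the letter lies in $w=uJv$, then $\tau(w_1)$ is replaced by
\[
\frac{\rho(I,J)}{n^2}\sum_{i,j}\Big((X_u)_{jj}(X_v)_{ii}+(X_u)_{ji}(X_v)_{ji}\Big)
=\rho(I,J)\Big(\tau(u)\tau(v)+\frac1n\,\tau(\bar uv)\Big).
\]
If it lies in $w_q=uJv$ with $q\geq2$, then $\tau(w_1)\tau(w_q)$ is replaced by
\[
\frac{\rho(I,J)}{n^3}\sum_{i,j}(X_w)_{ji}\Big((X_{vu})_{ij}+(X_{vu})_{ji}\Big)
=\frac{\rho(I,J)}{n^2}\Big(\tau(wvu)+\tau(\bar wvu)\Big).
\]
In both cases the resulting products of traces have total length $\ell-2$, so the induction hypothesis applies to their expectations. By \eqref{rec}, the terms of the first kind add up to $m_n(Iw)\,m_n(w_2)\cdots m_n(w_r)+O(n^{-2})$. By \eqref{close}, each term of the second kind is $O(n^{-2})$.
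\end{proof}

Now put $\Delta(w)=\tau(w)-m(w)$ and let $p\geq2$ be even. We expand $\Delta(w)^p$ by the binomial formula and apply Lemma \ref{factor} to each power of $\tau(w)$. Together with \eqref{close}, this shows that for every word $w$ of length $k$,
\begin{equation}\label{fixed}
\E\big[\Delta(w)^p\big]=\big(m_n(w)-m(w)\big)^p+O(n^{-2})\leq\frac{C_{k,p}}{n^2},
\end{equation}
where $C_{k,p}$ depends only on $k$ and $p$.

\section{Uniform convergence of the mixed moments}

We now sum \eqref{fixed} over dyadic intervals in order to control
\[
D_n(t_1,\dots,t_k)=\tr\big(B^{(n)}(t_1)\cdots B^{(n)}(t_k)\big)-\varphi(S_{t_1}\cdots S_{t_k})
\]
at all times simultaneously.

\begin{proposition}\label{uniform}
Let $T>0$, $k\geq1$, and let $p>1/H$ be an even integer. Then for all $n\geq1$,
\[
\E\Big[\sup_{[0,T]^k}|D_n|^p\Big]\leq\frac{C_{k,p}}{n^2}\left(\frac{T^H}{1-2^{1/p-H}}\right)^{kp}.
\]
\end{proposition}

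\begin{proof}
For $j\geq0$, let $\mathcal D_j$ be the partition of $(0,T]$ into $2^j$ half-open intervals of equal length. If $t/T\in[0,1]$ is a dyadic rational, its binary expansion writes $(0,t]$ as a finite disjoint union of intervals $I$, at most one from each $\mathcal D_j$. Summing over these intervals, we have
\[
B^{(n)}(t)=\sum_I|I|^HX_I,\qquad S_t=\sum_I|I|^HY_I.
\]
Insert these expressions for $t=t_1,\dots,t_k$ into $D_n$ and expand the products. Since $D_n$ is continuous, its supremum can be taken over such times, and so
\[
\sup_{[0,T]^k}|D_n|\leq T^{kH}\sum_{j_1,\dots,j_k\geq0}2^{-H(j_1+\dots+j_k)}
\max_{I_1\in\mathcal D_{j_1},\dots,I_k\in\mathcal D_{j_k}}|\Delta(I_1\cdots I_k)|.
\]
The maximum runs over $2^{j_1+\dots+j_k}$ words, and its $p$th power is at most the sum of $\Delta(w)^p$ over these words. By \eqref{fixed}, its $L^p$ norm is therefore at most $(2^{j_1+\dots+j_k}C_{k,p}\,n^{-2})^{1/p}$. Minkowski's inequality gives
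\[
\Big\|\sup_{[0,T]^k}|D_n|\Big\|_{L^p}\leq\Big(\frac{C_{k,p}}{n^2}\Big)^{1/p}
\Big(T^H\sum_{j\geq0}2^{(1/p-H)j}\Big)^k,
\]
which is the assertion.
\end{proof}

\section{Convergence to the law of the non-commutative fractional Brownian motion}

It remains to pass from moments to measures. By the method of moments, the empirical spectral measure of a symmetric matrix depends continuously on the matrix, so $(\mu_t^{(n)})_{t\geq0}$ is a random element of $C(\R_+,\Pr(\R))$. The path $(\mu_t)_{t\geq0}$ also belongs to this space, since $\mu_t$ is the image of $\mu_1$ under $x\mapsto t^Hx$.

\begin{proof}[Proof of Theorem \ref{main}]
Fix an even integer $p>1/H$. By Proposition \ref{uniform}, the series $\sum_n\sup_{[0,T]^k}|D_n|^p$ has finite expectation, so its terms tend to zero almost surely. Intersecting over all positive integers $k$ and $T$, we obtain an event of probability one on which (i) holds for all $k$ and $T$.

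Fix an outcome in this event, and suppose that (ii) fails for some $T$. Then there are $\varepsilon>0$, integers $n_j\to\infty$ and times $s_j\in[0,T]$ such that
\begin{equation}\label{contra}
d\big(\mu_{s_j}^{(n_j)},\mu_{s_j}\big)\geq\varepsilon\qquad\text{for all }j.
\end{equation}
We may assume that $s_j\to s$. By (i) and the continuity of $t\mapsto\varphi(S_t^k)$, for every $k\geq1$,
\[
\int_\R x^k\,\mu_{s_j}^{(n_j)}(dx)=\tr\big(B^{(n_j)}(s_j)^k\big)\longrightarrow\varphi(S_s^k)=\int_\R x^k\,\mu_s(dx).
\]
As $\mu_s$ has compact support, $\mu_{s_j}^{(n_j)}\to\mu_s$ weakly. But $\mu_{s_j}\to\mu_s$ as well, contradicting \eqref{contra}. This proves (ii).

Thus $(\mu_t^{(n)})_{t\geq0}$ converges to $(\mu_t)_{t\geq0}$ in $C(\R_+,\Pr(\R))$ almost surely, and hence weakly.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

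\bibitem{B} P. Billingsley. \emph{Probability and Measure}, 3rd ed. Wiley, 1995.

\bibitem{D} A. Deya. Integration with respect to the Hermitian fractional Brownian motion. arXiv:1804.04917.

\bibitem{Ja} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{JPP} A. Jaramillo, J. C. Pardo and J. L. P\'erez. Convergence of the empirical spectral distribution of Gaussian matrix-valued processes. \emph{Electron. J. Probab.} \textbf{24} (2019). arXiv:1801.02111.

\bibitem{Je} D. Jekel. Combinatorial aspects of Parraud's asymptotic expansion for GUE matrices. arXiv:2402.08024.

\bibitem{NS} A. Nica and R. Speicher. \emph{Lectures on the Combinatorics of Free Probability}. Cambridge University Press, 2006.

\bibitem{NT} I. Nourdin and M. S. Taqqu. Central and non-central limit theorems in a free probability setting. \emph{J. Theoret. Probab.} \textbf{27} (2014), 220--248.

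\bibitem{NP} D. Nualart and V. P\'erez-Abreu. On the eigenvalue process of a matrix fractional Brownian motion. \emph{Stochastic Process. Appl.} \textbf{124} (2014), 4266--4282.

\bibitem{PPP} J. C. Pardo, J. L. P\'erez and V. P\'erez-Abreu. A random matrix approximation for the non-commutative fractional Brownian motion. \emph{J. Theoret. Probab.} \textbf{29} (2016), 1581--1598. arXiv:1409.8532.

\bibitem{PS} F. Parraud and K. Schnelli. Asymptotic freeness through unitaries generated by polynomials of Wigner matrices. arXiv:2208.02118.

\bibitem{PT} V. P\'erez-Abreu and C. Tudor. Functional limit theorems for trace processes in a Dyson Brownian motion. \emph{Commun. Stoch. Anal.} \textbf{1} (2007), 415--428.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}, 3rd ed. Springer, 1999.

\bibitem{RS} L. C. G. Rogers and Z. Shi. Interacting Brownian particles and the Wigner law. \emph{Probab. Theory Related Fields} \textbf{95} (1993), 555--570.

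\bibitem{SYY} J. Song, J. Yao and W. Yuan. Eigenvalue distributions of high-dimensional matrix processes driven by fractional Brownian motion. arXiv:2001.09552.

\bibitem{V} D. Voiculescu. Limit laws for random matrices and free products. \emph{Invent. Math.} \textbf{104} (1991), 201--220.

\end{thebibliography}

\end{document}
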